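\documentclass[a4paper]{amsart}
\usepackage[hmargin=30mm, vmargin=25mm, includefoot]{geometry}
\usepackage{amssymb, mathtools, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\act}{\curvearrowright}
\newcommand{\cyc}{\langle c\rangle}

\title{A short proof of the strict cogrowth bound for actions with
strongly contracting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arzhantseva and Cashen showed that, for a proper action of a group $G$
with a strongly contracting element and purely exponential growth, the
growth rate of every infinite normal subgroup $N$ is more than half
that of $G$. We give a short proof, starting from the definitions. It
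consists of constructing a bounded-to-one map $G\times N\to N$ and
cancelling the Poincar\'e series of $N$ from the resulting inequality.
The same proof covers all divergent actions of positive growth rate,
for which Coulon and Yang obtained the bound by Patterson--Sullivan
theory.
\end{abstract}

\maketitle

\section{Introduction}

A proper action of a group $G$ on a based metric space $(X,d,o)$
assigns to each element a length $|g|:=d(o,g.o)$. The \emph{growth
rate} $\delta_H$ of a subgroup $H$ is the critical exponent of its
Poincar\'e series $\Theta_H(s):=\sum_{h\in H}e^{-s|h|}$. Conjugation by
$g$ adds at most $2|g|$ to the length of an element, so in the presence
of negative curvature one expects an infinite normal subgroup to have
growth rate at least $\delta_G/2$. The delicate point is to exclude
equality. The purpose of this note is to give a simple proof of the
following theorem.

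\begin{theorem}\label{maintheorem}
Let $G\act X$ be a proper isometric action on a geodesic metric space,
with a strongly contracting element. Assume that $G$ has purely
exponential growth or, more generally, that $0<\delta_G<\infty$ and
$\Theta_G(\delta_G)=\infty$. Then every infinite normal subgroup $N$ of
$G$ satisfies $\delta_N/\delta_G>1/2$.
\end{theorem}

For purely exponential growth this is the main theorem of Arzhantseva
and Cashen \cite{AC}. It was preceded by results of Grigorchuk
\cite{Gri} for free groups, Roblin \cite{Rob} for CAT$(-1)$ spaces, and
Matsuzaki, Yabuki, and Jaerisch \cite{MYJ} for hyperbolic spaces. The
more general statement is due, for proper $X$, to Coulon \cite{Cou} and
Yang \cite{Yan22}. Choi, Gekhtman, Yang, and Zheng \cite{CGYZ} have
since treated confined subgroups. Ding and Yang \cite{DYa,DYb} recently
obtained the bound for word metrics on acylindrically hyperbolic
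groups, by proving both growth tightness and the inequality
$\delta_N+\delta_{G/N}/2\geqslant\delta_G$.

The arguments closest to ours are those of Jaerisch \cite{Jae}, for
Kleinian groups, and of \cite{AC}. Both first count the conjugates of a
single element of $N$, which shows that $\Theta_N$ diverges at
$\delta_G/2$. Strictness then takes a second, harder step. Jaerisch
appeals to the theorem that a divergent normal subgroup has full growth
rate, which rests on uniqueness of Patterson--Sullivan measures; this
is also the route of \cite{MYJ,Yan22}. Arzhantseva and Cashen form
arbitrarily long products of conjugates. To tell these products apart
they use the projection axioms of \cite{BBFS}, after discarding a set
of conjugates whose size is controlled by purely exponential growth.

We avoid the second step by conjugating \emph{all} elements of $N$. The
model is the free group, in which every non-trivial element of $N$ is
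uniquely a reduced word $gwg^{-1}$ with $w\in N$ cyclically reduced.
In general we proceed as follows.
\begin{enumerate}
\item There are five elements $h_1,\dots,h_5$ of $N$ such that, for any
  $g\in G$ and $n\in N$, one of the elements $m=gh_inh_jg^{-1}$ has the
  property that $g.o$ is close to all three sides of the triangle with
  vertices $o$, $m.o$, and $m^{-1}.o$.
\item The triangle determines $g.o$ up to bounded error, so
  $(g,n)\mapsto m$ is a bounded-to-one map from $G\times N$ to $N$.
\item Hence $\Theta_G(2s)\Theta_N(s)\leqslant Me^{sL}\Theta_N(s)$ for
  some constants $L$ and $M$. For $s>\delta_N$ the factor $\Theta_N(s)$
  cancels, and in the limit we get $\Theta_G(2\delta_N)<\infty$.
\end{enumerate}

No boundary, measure, or analysis of long products is involved, and we
do not need to find a strongly contracting element in $N$. The device
of preventing cancellation by inserting elements from a fixed finite
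set is borrowed: see Yang's extension lemma \cite{Yan19} and, for
conjugates of one element of a free group, \cite{Jae}. Step (3) is in
the spirit of the gap criterion of Dal'Bo, Peign\'e, Picaud, and
Sambusetti \cite{DPPS}. The contribution of this note is the map
$G\times N\to N$, which puts $\Theta_N$ on both sides of the
inequality.

\section{Preliminaries}

From now on $G$ acts by isometries on a geodesic metric space $(X,d)$
with basepoint $o$. The action is \emph{proper}: the set
$\{g\in G\mid |g|\leqslant r\}$ is finite for every $r$. `Within $r$'
means at distance at most $r$. Everything in this section is standard;
compare \cite{ACT,Yan19}. We include proofs so that
Theorem~\ref{maintheorem} depends on no outside result.

\subsection{Growth}
For a subgroup $H$ of $G$, put
\[\delta_H:=\limsup_{r\to\infty}\frac1r\log\#\{h\in H\mid |h|\leqslant r\}.\]
The series $\Theta_H(s)$ is non-increasing in $s$, is at least $1$, and
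is finite for $s>\delta_H$. We call $H$ \emph{divergent} if
$\delta_H<\infty$ and $\Theta_H(\delta_H)=\infty$.

The group $G$ has \emph{purely exponential growth} if there are
$\delta,\Delta,\lambda>0$ such that for all $r\geqslant0$:
\[e^{\delta r}/\lambda\leqslant\#\{g\in G\mid r\leqslant|g|<r+\Delta\}
  \leqslant\lambda e^{\delta r}.\]
In that case $\delta_G=\delta\in(0,\infty)$. Moreover, $G$ is
divergent, because each of the disjoint shells with
$r=0,\Delta,2\Delta,\dots$ contributes at least
$e^{-\delta\Delta}/\lambda$ to $\Theta_G(\delta)$. So the first growth
hypothesis of Theorem~\ref{maintheorem} implies the second.

\subsection{Contraction}
Let $c\in G$ have infinite order, and set $A:=\cyc.o$. By properness,
$A$ is unbounded, every point of $X$ has a closest point in $A$, and
$\cyc$ acts freely on $X$. We can therefore choose a
$\cyc$--equivariant map $\pi\colon X\to A$ sending each point to a
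closest point.

The element $c$ is \emph{strongly contracting} if there is $C>0$ such
that, whenever $d(x,y)\leqslant d(x,A)$, the points of $A$ closest to
$x$ together with those closest to $y$ form a set of diameter at most
$C$. Fix such $c$ and $C$, and put $D:=8C$. All that we use is:
\begin{equation}\label{eq:contraction}
d(x,y)\leqslant d(x,A)\quad\Longrightarrow\quad
d(\pi(x),\pi(y))\leqslant C.
\end{equation}

\begin{lemma}\label{geodesics}\leavevmode
\begin{enumerate}
\item If $d(\pi(x),\pi(y))>D$, or if $y\in A$, then every geodesic from
  $x$ to $y$ passes within $D$ of $\pi(x)$.
\item Every geodesic with both endpoints in $A$ stays within $2D$ of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider first a geodesic $[u,v]$ whose points are all at distance at
least $2C$ from $A$, and let $p:=d(\pi(u),\pi(v))$. Its length is at
most $d(u,A)+p+d(v,A)$. Cut it into an initial piece of length at most
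$d(u,A)$, a final piece of length at most $d(v,A)$, and at most
$p/(2C)+1$ intermediate pieces of length at most $2C$. Applying
\eqref{eq:contraction} to each piece gives $p\leqslant p/2+3C$, so
$p\leqslant 6C$.

Thus, under either hypothesis of (1), a geodesic from $x$ to $y$ has a
first point $v$ within $2C$ of $A$. Either $v=x$ or the previous
paragraph applies to $[x,v]$, so
$d(v,\pi(x))\leqslant d(v,\pi(v))+6C\leqslant D$.

For (2), let $z$ be a point of the geodesic. By (1), on each side of
$z$ the geodesic has a point within $D$ of $\pi(z)$. These two points
are at most $2D$ apart, so one of them is within $D$ of $z$.
\end{proof}

\begin{corollary}\label{linear}
If $G$ is virtually cyclic then $\delta_G=0$.
\end{corollary}
\begin{proof}
Cut a geodesic from $o$ to $c^k.o$ into at most $|c^k|+1$ pieces of
length at most $1$, and apply $\pi$ to their endpoints. By
Lemma~\ref{geodesics}(2), this expresses $c^k$ as a product of at most
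$|c^k|+1$ elements of the finite set $\{c^j\mid |c^j|\leqslant 4D+1\}$.
So $\#\{k\mid |c^k|\leqslant r\}$ grows at most linearly in $r$. Since
$\cyc$ has finite index in $G$, we get $\delta_G=0$.
\end{proof}

Let $E:=\{g\in G\mid g\cyc g^{-1}\cap\cyc\neq\{1\}\}$. This is a
subgroup, since any two non-trivial subgroups of an infinite cyclic
group intersect non-trivially.

\begin{lemma}\label{elementary}\leavevmode
\begin{enumerate}
\item If $g\in G-E$ then $\pi(g.A)$ is bounded.
\item The subgroup $\cyc$ has finite index in $E$.
\item If $E$ contains an infinite normal subgroup $N$ of $G$ then $G$
  is virtually cyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be the finite set $\{f\in G\mid |f|\leqslant 3D\}$. Suppose
that $\pi(g.A)$ is unbounded. Then for infinitely many $i$ there is
$x\in g.A$ with $\pi(x)=c^i.o$ and $d(\pi(x),\pi(g.o))>D$. By
Lemma~\ref{geodesics}, a geodesic from $x$ to $g.o$ passes within $D$
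of $c^i.o$ and stays within $2D$ of $g.A$. Hence $c^{-i}gc^j\in F$ for
some $j$, and in particular $g\in\cyc F\cyc$. As $F$ is finite, we have
$c^{-i}gc^j=c^{-i'}gc^{j'}$ for some $i\neq i'$. Then
$gc^{j-j'}g^{-1}=c^{i-i'}\neq1$, so $g\in E$. This proves (1).

Now let $g\in E$, say $gc^qg^{-1}=c^p$ with $q>0$. Then $g.A$, and
hence $\pi(g.A)$, is invariant under $c^p\neq1$. So $\pi(g.A)$ is
unbounded, and $g\in\cyc F\cyc$ by the above. Thus $E$ consists of
finitely many double cosets $\cyc g\cyc$. Each is a finite union of
cosets $\cyc gc^j$, with $0\leqslant j<q$. This proves (2).

For (3), let $g\in G$. By (2), $N\cap\cyc$ has finite index in $N$, and
by normality so does its conjugate by $g$. Since $N$ is infinite, these
two subgroups intersect non-trivially, so $g\in E$. Thus $G=E$.
\end{proof}

\section{Mapping $G\times N$ into $N$}\label{sec:map}

The theorem is a consequence of the following proposition, which makes
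no assumption on growth.

\begin{proposition}\label{main}
Suppose that $G$ is not virtually cyclic, and let $N$ be an infinite
normal subgroup. There are constants $L$ and $M$ and an at most
$M$--to--one map $\Phi\colon G\times N\to N$ such that
$|\Phi(g,n)|\leqslant 2|g|+|n|+L$ for all $g\in G$ and $n\in N$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Since $\delta_G>0$, Corollary~\ref{linear} shows that
Proposition~\ref{main} applies. Note that
$0\leqslant\delta_N\leqslant\delta_G<\infty$. For $s>\delta_N$:
\[\Theta_G(2s)\,\Theta_N(s)=\sum_{(g,n)\in G\times N}e^{-s(2|g|+|n|)}
\leqslant e^{sL}\sum_{(g,n)\in G\times N}e^{-s|\Phi(g,n)|}
\leqslant Me^{sL}\,\Theta_N(s).\]
As $\Theta_N(s)$ is finite and positive, $\Theta_G(2s)\leqslant Me^{sL}$.
Letting $s$ decrease to $\delta_N$ gives, by monotone convergence,
\[\Theta_G(2\delta_N)\leqslant Me^{\delta_NL}<\infty.\]
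But $\Theta_G(t)=\infty$ for all $t\leqslant\delta_G$. Therefore
$2\delta_N>\delta_G$.
\end{proof}

It remains to construct $\Phi$. We find an element $h\in N$ that moves
all points projecting far from $o$ to points projecting near $o$. Five
conjugates of $h$, spaced out along $A$, then let us steer the
projections of the vertices of a triangle to three different places.
This forces its sides to pass near $o$.

By Lemma~\ref{elementary}(3) there is $h\in N-E$. By
Lemma~\ref{elementary}(1) there is $K$ such that $\pi(h.A)$ and
$\pi(h^{-1}.A)$ lie within $K-C$ of $o$. Set
\[U:=\{x\in X\mid d(\pi(x),o)\leqslant K\}.\]
The next lemma is a version of Behrstock's inequality \cite{Beh}.

\begin{lemma}\label{pingpong}
Both $h$ and $h^{-1}$ map $X-U$ into $U$.
\end{lemma}
\begin{proof}
We must show that if $y=h.x$ then $x$ or $y$ lies in $U$. If
$d(x,A)\leqslant d(y,A)$ then
\[d(y,h.\pi(x))=d(x,\pi(x))\leqslant d(y,A).\]
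By \eqref{eq:contraction}, $\pi(y)$ is within $C$ of
$\pi(h.\pi(x))\in\pi(h.A)$, so $y\in U$. Otherwise, exchanging $x$ with
$y$ and $h$ with $h^{-1}$ shows that $x\in U$.
\end{proof}

Choose $a_1,\dots,a_5\in\cyc$ such that the points $a_i.o$ are pairwise
more than $2(K+D)$ apart. Put $R:=K+D+\max_i|a_i|$ and
$h_i:=a_iha_i^{-1}\in N$, and define
\[U_i:=\{x\in X\mid d(\pi(x),a_i.o)\leqslant K\},\qquad
  V_i:=\{x\in X\mid d(\pi(x),a_i.o)\leqslant K+D\}.\]
These have three properties.
\begin{enumerate}[label=(\alph*)]
\item The sets $V_i$ are pairwise disjoint, and $U_i\subset V_i$.
\item Both $h_i$ and $h_i^{-1}$ map $X-U_i$ into $U_i$.
\item Every geodesic from a point of $U_i$ to a point of $X-V_i$ passes
  within $R$ of $o$.
\end{enumerate}
Property (a) holds by the choice of the $a_i$. Property (b) follows
from Lemma~\ref{pingpong}, since $U_i=a_i.U$ by equivariance of $\pi$.
Property (c) follows from Lemma~\ref{geodesics}(1).

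Call $z\in X$ a \emph{center} of a triple $(x_1,x_2,x_3)$ if, for all
$k\neq l$, every geodesic from $x_k$ to $x_l$ passes within $R$ of $z$.

\begin{lemma}\label{choice}
For every $x\in X$ and $n\in G$ there are $i$ and $j$ such that, with
$w:=h_inh_j$, the point $o$ is a center of $(x,\,w.x,\,w^{-1}.x)$.
\end{lemma}
\begin{proof}
By (a), we can select four indices $i$ with $x\notin V_i$. They form
twelve ordered pairs $(i,j)$ with $i\neq j$. We want one for which
\[nh_j.x\notin U_i\qquad\text{and}\qquad n^{-1}h_i^{-1}.x\notin U_j.\]
By (a), the first condition fails for at most one $i$ for each $j$, and
the second fails for at most one $j$ for each $i$. This rules out at
most eight pairs. For any remaining pair, (b) gives $w.x\in U_i$ and
$w^{-1}.x\in U_j$. Since $x\notin V_i\cup V_j$ and
$w^{-1}.x\notin V_i$, property (c) applies to each two of the three
points.
\end{proof}

\begin{lemma}\label{centers}
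Any two centers $z$ and $z'$ of a triple $(x_1,x_2,x_3)$ satisfy
$d(z,z')\leqslant 7R$.
\end{lemma}
\begin{proof}
For $k\neq l$, the sum $d(x_k,z)+d(x_l,z)$ lies between $d(x_k,x_l)$
and $d(x_k,x_l)+2R$, and likewise for $z'$. So the numbers
$t_k:=d(x_k,z)-d(x_k,z')$ satisfy $|t_k+t_l|\leqslant 2R$. From
\[2t_1=(t_1+t_2)+(t_1+t_3)-(t_2+t_3)\]
we get $|t_1|\leqslant 3R$. On one geodesic from $x_1$ to $x_2$ take
points $y$ and $y'$ within $R$ of $z$ and $z'$, respectively. Then
$d(y,y')=|d(x_1,y)-d(x_1,y')|\leqslant 5R$, so $d(z,z')\leqslant 7R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Given $(g,n)\in G\times N$, choose $i$ and $j$ by Lemma~\ref{choice}
with $x=g^{-1}.o$, and set
\[\Phi(g,n):=g\,h_inh_j\,g^{-1}.\]
This element belongs to $N$, and the length bound holds with
$L:=2\max_i|h_i|$.

Fix $m\in N$, and suppose that $\Phi(g,n)=m$. Translating the
conclusion of Lemma~\ref{choice} by $g$ shows that $g.o$ is a center of
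$(o,\,m.o,\,m^{-1}.o)$. This triple depends only on $m$, so by
Lemma~\ref{centers} there are at most
$M_0:=\#\{f\in G\mid |f|\leqslant 7R\}$ possibilities for $g$. For each
of them there are at most $25$ possibilities for
$n=h_i^{-1}g^{-1}mgh_j^{-1}$. Take $M:=25M_0$.
\end{proof}

\section{Questions}

The proof of Theorem~\ref{maintheorem} is now complete. We close by
considering how much further the method goes.

A subgroup of $G$ is \emph{confined} if some finite set
$P\subset G-\{1\}$ meets all of its conjugates. For groups of purely
exponential growth, the strict bound is extended in \cite{CGYZ} to
confined subgroups, under a non-degeneracy condition on $P$. Our
argument gives a version that needs only divergence.

\begin{proposition}\label{confined}
Let $G\act X$ be as in Theorem~\ref{maintheorem}, and let $H<G$. If a
finite set $P\subset G-E$ meets every conjugate of $H$, then
$\delta_H>\delta_G/2$.
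\end{proposition}
\begin{proof}
Take $K$ so large that Lemma~\ref{pingpong} holds for all $h\in P$, and
define $a_i$, $U_i$, $V_i$, and $R$ as before. For each conjugate $H'$
of $H$ fix five elements $h_i\in H'\cap a_iPa_i^{-1}$; they satisfy
(b). For $g\in G$ and $n\in g^{-1}H'g$, define $\Phi(g,n)\in H'$ as in
Section~\ref{sec:map}, using the five elements fixed for $g^{-1}H'g$.
The same proof bounds lengths and multiplicities, with $L$ and $M$
independent of $H'$. So for $s>\delta_H$:
\[\sum_{g\in G}e^{-2s|g|}\,\Theta_{g^{-1}H'g}(s)\leqslant
  Me^{sL}\,\Theta_{H'}(s).\]
Let $I$ be the infimum of $\Theta_{H'}(s)$ over all conjugates $H'$ of
$H$. Then $1\leqslant I<\infty$ and $\Theta_G(2s)I\leqslant Me^{sL}I$.
Cancel $I$ and let $s$ decrease to $\delta_H$, as before.
\end{proof}

The definition of confinement also makes sense for a discrete group of
isometries of $X$ that is not contained in $G$, with $P$ a compact set
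of non-trivial isometries; see \cite{CGYZ}. The argument above uses
finiteness of $P$ to choose $K$.

\begin{question}
Can the argument be adapted to compact confining sets?
\end{question}

For proper $X$, Coulon \cite{Cou} and Yang \cite{Yan22} also prove that
a divergent normal subgroup $N$ has $\delta_N=\delta_G$, as asked in
\cite{AC}. Our proof bypasses this statement and does not recover it.

\begin{question}
Is there an equally direct counting proof that $\delta_N=\delta_G$ when
$N$ is divergent?
\end{question}

\end{document}
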